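\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}

\begin{document}

\title{Comment on measuring the magnetic field and rotation at freezeout\\
with single displaced protons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global polarization of $\Sigma^+$ can be read from the impact parameter of its decay proton, with no $\pi^0$ detected. For an ideal tracker and thermal yields, this gives the freezeout magnetic field with a variance three or more times below the Cram\'er--Rao bound of the $\Lambda,\bar\Lambda$ method. It also separates the field from rotation without using antibaryons.
\end{abstract}
\maketitle

Rotation of the fireball in heavy ion collisions has been seen in global hyperon polarization \cite{STAR17}. The magnetic field, which currents in the plasma may sustain until freezeout \cite{Tuchin}, is sought in the difference between $\Lambda$ and $\bar\Lambda$ polarizations. That search now stands as follows:\\
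(a) No significant splitting is found. STAR obtains $B<9.4\times10^{12}$~T at $\sqrt{s_{NN}}=19.6$~GeV, at 95\% confidence \cite{STAR23}. M\"uller and Sch\"afer \cite{MS} deduce a one-standard-deviation limit of $8.9\times10^{11}$~T at 200~GeV.\\
(b) The $\Lambda$ has a small magnetic moment, and feed-down strongly affects the extracted field \cite{BKLUV}. At low energy the error is dominated by the scarce $\bar\Lambda$. Polarizations of $\Xi$ and $\Omega$ have been measured too \cite{STARXi}, but with much smaller samples.\\
(c) A splitting need not be magnetic. It can arise because baryons and antibaryons freeze out in different regions \cite{Vitiuk}, or from meson fields \cite{Csernai}.

Shuryak \cite{Shuryak} proposed to compare instead two baryons with very different moments, $\Delta^{++}$ and $\Delta^0$. Their decays, however, conserve parity. The states $|J_z|=1/2$ and $3/2$ decay as $1+P_2(\cos\theta)$ and $1-P_2(\cos\theta)$, so thermal populations $e^{\xi J_z}$ give
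\be W\propto1-\tanh\xi\,\tanh(\xi/2)\,P_2(\cos\theta), \ee
where $\xi=(\omega+2\mu_\Delta B/3)/T$. The effect is of second order, a difficulty pointed out in \cite{BKLUV} and recently analyzed for spin 3/2 in \cite{Bhatt}. We keep Shuryak's idea of a pair of baryons, and look for a signal of first order.

Our working hypothesis is the usual one \cite{BKLUV}. Primary hadrons of spin $J$ and moment $\mu$ (from now on in units of $\mu_N$) are polarized along the normal $\bm j$ to the reaction plane, independently of momentum, with
\be P={J+1\over3}\Big(\varpi+{\mu b\over J}\Big),\quad
\varpi={\omega\over T},\quad b={\mu_NB\over T}. \label{thermal}\ee
After feed-down, a hyperon $H$ and its antiparticle have
\be P_H=a_H\varpi+g_Hb,\qquad P_{\bar H}=a_H\varpi-g_Hb. \ee
Without feed-down, $a_H=1/2$ and $g_H=\mu_H$. We omit the event plane resolution, which is common to all methods compared below.

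The decay proton is emitted along $\bm n$ in the hyperon rest frame with probability density
\be (1+\alpha\,\bm P\cdot\bm n)/4\pi, \label{decay}\ee
so the response to the field is set by $\alpha\mu$. The measured values \cite{PDG} are
\be \Lambda\to p\pi^-:&&\alpha\mu=0.75\times(-0.613)=-0.46,\nonumber\\
\Sigma^+\to p\pi^0:&&\alpha\mu=-0.98\times2.458=-2.41.\ee
The $\Sigma^+$ is five times more sensitive, but its $\pi^0$ is very hard to reconstruct in a heavy ion event.

We propose to use the proton alone. Let $\bm d$ be the vector from the collision point to the nearest point of the extrapolated proton track. The observable is
\be O=\hat{\bm d}\cdot\bm j,\qquad \hat{\bm d}=\bm d/|\bm d|, \ee
summed over displaced protons that are not assigned to a reconstructed $\Lambda$. Their parents need not be identified. Since $\alpha\mu$ has the same sign for both hyperons, protons from missed $\Lambda$'s add to the magnetic signal.

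The impact parameter direction is a known spin analyzer for $\tau$ leptons, see Berge and Bernreuther \cite{BB}. Its length is routinely used to subtract secondary protons from spectra \cite{ALICE}. What is new here, to our knowledge, is its use for global hyperon polarization, and the resulting gain in precision on $B$.

We begin with the {\em analyzing power} of one track. A hyperon of mass $M$ and momentum $q\,\bm e$, with $q=M\beta\gamma$, decays after proper time $\tau$ at $\bm x=\tau\beta\gamma\,\bm e$. Let $m$ be the proton mass, and $k,E$ its momentum and energy in the hyperon frame. Write $\bm n=\bm e\cos\theta+\bm f\sin\theta$, with $\bm f$ a unit vector normal to $\bm e$. In the laboratory
\be \bm p&=&\gamma(\beta E+k\cos\theta)\,\bm e+k\sin\theta\,\bm f\nonumber\\
&\equiv&p\,(\bm e\cos\chi+\bm f\sin\chi). \ee
The vector $\bm d$ is the part of $\bm x$ normal to $\bm p$, so
\be |\bm d|=\tau\beta\gamma\sin\chi,\qquad
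\hat{\bm d}=\bm e\sin\chi-\bm f\cos\chi. \label{d}\ee

Here $\beta\gamma\sin\chi$ is the component of the hyperon four-velocity normal to $\bm p$. It is unchanged by a boost to the proton frame, where the whole spatial part of that four-velocity has length $k/m$. Therefore
\be \sin\chi\le\delta\equiv{Mk\over mq}, \ee
and the scale of $|\bm d|$ is $\ell=\tau_0k/m$, with $\tau_0$ the mean life. For $\Sigma^+$ one has $k=189$~MeV, $\ell_\Sigma=4.8$~mm and $\delta=0.24~{\rm GeV}/q$. For $\Lambda$ one has $k=101$~MeV, $\ell_\Lambda=8.4$~mm and $\delta=0.12~{\rm GeV}/q$. We neglect the detector field before the decay: at 0.5~T it deflects a 1~GeV $\Sigma^+$ by about $30~\mu$m and turns its spin by 0.01~rad.

Now average (\ref{d}) with the weight (\ref{decay}). Integration over the azimuth of $\bm f$ sends $f_i\to0$ and $f_if_k\to(\delta_{ik}-e_ie_k)/2$. Denoting by a bar the uniform average over $\cos\theta$, we get exactly
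\be \langle\hat{\bm d}\rangle=\overline{\sin\chi}\;\bm e
-\alpha\,(K_T\bm P_\perp+K_L\bm P_\parallel), \label{exact}\ee
\be K_T={1\over2}\,\overline{\sin\theta\cos\chi},\qquad
K_L=-\overline{\cos\theta\sin\chi}, \ee
where $\parallel$ and $\perp$ refer to $\bm e$. Cuts on $p$ or $|\bm d|$ do not involve the azimuth, and only put a weight into these averages.

Without cuts, and for $\delta<1$,
\be {\pi\over8}\sqrt{1-\delta^2}\le K_T\le{\pi\over8},\qquad
0\le K_L\le{k\,\delta\over3\beta E}. \label{K}\ee
The first pair of inequalities holds because $\delta<1$ means $\beta E>k$, so that $\cos\chi\ge\sqrt{1-\delta^2}$, while $\overline{\sin\theta}=\pi/4$. For the second, compare the decays with $\cos\theta=\pm z$, $z>0$. Their momenta obey $0\le p_+-p_-\le2\gamma kz$ and $p_+\ge\gamma\beta E$. Since $\sin\chi=k\sin\theta/p$,
\be 0\le\sin\chi_--\sin\chi_+=\sin\chi_-\,{p_+-p_-\over p_+}
\le{2k\delta z\over\beta E}.\nonumber\ee
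Integration with the weight $z\,dz/2$ from 0 to 1 gives the result.

The first term of (\ref{exact}) does not contribute to $\langle O\rangle$, by {\em parity}. The vector $\bm d$ is polar and $\bm j$ is axial, so $O$ is a pseudoscalar. The ensemble of collisions of identical nuclei is invariant under inversion. So is a symmetric collider detector, including its solenoid field. If all $\alpha$ were zero, an event and its inverse would thus be equally probable, and $\langle O\rangle$ would vanish. In such a detector flow, mismeasured primaries, knock-out protons and charge-dependent tracking biases can dilute the signal, but cannot produce one.

Let $\kappa=\langle1-(\bm e\cdot\bm j)^2\rangle$, taken to be the same for all tracks. For azimuthally symmetric or in-plane emission $\kappa\ge1/2$. Equations (\ref{d}) and (\ref{exact}), with $\delta$ its largest value in the sample, give $\langle O^2\rangle\le\kappa/2+(1-\kappa)\delta^2$. For small $\delta$ they reduce to
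\be \langle O\rangle=-{\pi\kappa\over8}\,\alpha P,\qquad
\langle O^2\rangle={\kappa\over2}. \label{moments}\ee
A fully reconstructed decay carries, by (\ref{decay}), Fisher information $\alpha^2/3$ on a small $P$. The single track therefore retains the fraction
\be \zeta={3\pi^2\kappa\over32}\ge0.46 \ee
of it. We use (\ref{moments}) below and bound the correction afterwards.

Let us turn to the {\em magnetic field}. Suppose that the tracked protons include $N$ from $\Lambda$ decays, $\rho N$ from $\Sigma^+$ decays, and $\rho_0N$ other displaced ones with no asymmetry. Put $C=1+\rho+\rho_0$. A fraction $\epsilon$ of these $\Lambda$'s is reconstructed, leaving $(C-\epsilon)N$ unpaired tracks. We treat the decays as independent and the efficiencies as independent of decay angles. Antibaryons are taken to have the same composition, with $N$ replaced by $rN$.

From the two disjoint samples we form
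\be X=-{8\over\pi\kappa N}\sum_{\rm unpaired}O,\qquad
Y={3\over\epsilon N}\sum_{\Lambda}\bm n\cdot\bm j. \ee
By (\ref{decay}) and (\ref{moments}), up to relative corrections of order $P^2$,
\be {\rm Var}\,X={3(C-\epsilon)\over\zeta N},\qquad
{\rm Var}\,Y={3\over\epsilon N}. \label{var}\ee
The means are $\rho\alpha_\Sigma P_\Sigma+(1-\epsilon)\alpha_\Lambda P_\Lambda$ and $\alpha_\Lambda P_\Lambda$, that is
\be \langle X\rangle&=&\alpha_\Lambda(x_\omega a_\Lambda\varpi+x_Bg_\Lambda b),\nonumber\\
\langle Y\rangle&=&\alpha_\Lambda(a_\Lambda\varpi+g_\Lambda b), \label{means}\ee
with
\be x_B=\eta_B(1-\epsilon)+s,&&
s=\rho\,{\alpha_\Sigma g_\Sigma\over\alpha_\Lambda g_\Lambda},\nonumber\\
x_\omega=\eta_\omega(1-\epsilon)-t,&&
t=-\rho\,{\alpha_\Sigma a_\Sigma\over\alpha_\Lambda a_\Lambda}. \ee
Both $s$ and $t$ are positive. The factors $\eta_B,\eta_\omega$ equal one when all $\Lambda$'s start from the collision point. We have inserted them for later use with weak cascades.

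For antibaryons both $\alpha$ and $g$ change sign, so rotation cancels in $X+\bar X$ and in $Y+\bar Y$. The standard method estimates $b$ by $(Y+\bar Y)/(2\alpha_\Lambda g_\Lambda)$, with variance
\be V_0={3\over4\epsilon N\alpha_\Lambda^2g_\Lambda^2}\,{1+r\over r}. \ee
The two samples carry information $\epsilon N\alpha_\Lambda^2/3$ on $P_\Lambda$ and $r\epsilon N\alpha_\Lambda^2/3$ on $P_{\bar\Lambda}$, and $b=(P_\Lambda-P_{\bar\Lambda})/(2g_\Lambda)$. Hence $V_0$ is the Cram\'er--Rao bound: no unbiased analysis of the inclusive $\Lambda,\bar\Lambda$ decay angles can do better.

The unpaired tracks provide an independent unbiased estimate, $(X+\bar X)/(2\alpha_\Lambda g_\Lambda x_B)$. Weighting the two by their inverse variances, we reach the variance $V_0/G$, where
\be G=1+{\zeta\,x_B^2\over\epsilon(C-\epsilon)}. \label{G}\ee
Put $A=s+\eta_B$, so that $x_B=A-\eta_B\epsilon$. The identity
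\be &&C^2x_B^2-4A(A-\eta_BC)\,\epsilon(C-\epsilon)\nonumber\\
&&\qquad=[AC-(2A-\eta_BC)\epsilon]^2\nonumber\ee
then gives our main result,
\be G\ge G_{\min}=1+{4\zeta A(A-\eta_BC)\over C^2}, \label{Gmin}\ee
valid for every $\Lambda$ efficiency. When $\epsilon$ is small, the tracks recover the missed $\Lambda$'s. When it is large, they form an enriched $\Sigma^+$ sample.

Finite decay angles change little. The $\Lambda$ and $\Sigma^+$ signals have the same sign, so by (\ref{K}) their sum is at least $\sqrt{1-\delta^2}$ times the value used. For $\kappa\ge1/2$ the variance grows by at most a factor $1+2\delta^2$. Thus (\ref{G}) and (\ref{Gmin}) remain lower bounds if $\zeta$ is multiplied by $(1-\delta^2)/(1+2\delta^2)$, which exceeds 0.84 for $q\ge1$~GeV.

{\em Rotation} can now be separated from the field with baryons alone. Since $x_B\ne x_\omega$, Eqs.~(\ref{means}) can be inverted:
\be \varpi={x_BY-X\over\alpha_\Lambda a_\Lambda(x_B-x_\omega)},\quad
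b={X-x_\omega Y\over\alpha_\Lambda g_\Lambda(x_B-x_\omega)}. \label{solo}\ee
By (\ref{var}), this estimate of $b$ has variance $V_0/G'$, with
\be G'={1+r\over r}\,D,\quad
D={(x_B-x_\omega)^2\over4\,[x_\omega^2+\epsilon(C-\epsilon)/\zeta]}. \ee
Its error stays finite as $r\to0$, where that of the standard method diverges.

Equation (\ref{solo}) also addresses point (c), since it remains unbiased if baryons and antibaryons see different effective vorticities. With $\Lambda$ and $\bar\Lambda$ alone, such a difference cannot be told from a field. With $\Sigma^+$, the ratio of splittings $(P_\Sigma-P_{\bar\Sigma})/(P_\Lambda-P_{\bar\Lambda})$ decides. It equals $a_\Sigma/a_\Lambda$ for a vorticity difference and $g_\Sigma/g_\Lambda$ for a field, or $+1$ and $-4$ for primary hyperons.

For numerical estimates we need yields and {\em feed-down}. We take the baryon octet and decuplet at $T=155$~MeV and zero chemical potentials, with yields $w\propto(2J+1)M^2K_2(M/T)$. Per charge state and relative to primary $\Lambda$, they are 0.669, 0.466, 0.336, 0.205 and 0.094 for $\Sigma,\Sigma^*,\Xi,\Xi^*$ and $\Omega$. The $\Sigma^*$ decays to $\Lambda\pi$ in 88\% of cases, and to each of two $\Sigma\pi$ channels in 6\%.

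The daughter inherits the full polarization in $3/2^+\to1/2^+0^-$ decays, $-1/3$ of it in $\Sigma^0\to\Lambda\gamma$, and about 0.91 of it in $\Xi\to\Lambda\pi$ \cite{BKLUV}. We assume full transfer for $\Omega$. The moments of $\Xi^0,\Xi^-,\Omega$ are $-1.25,-0.65,-2.02$ \cite{PDG}. For the unmeasured ones we use the quark model: 0.79 for $\Sigma^0$; $3.09,0.27,-2.56$ for $\Sigma^{*+,0,-}$; and $0.63,-2.20$ for $\Xi^{*0,-}$. Summing (\ref{thermal}) over the decay chains gives
\be \begin{array}{lccr}
 & w & wa & wg\ \ \\
\Sigma^+ & 0.725 & 0.381 & 1.697\\
\Lambda,\ \mbox{prompt} & 2.955 & 1.398 & -0.610\\
\Lambda,\ \mbox{from }\Xi,\Omega\ \ & 1.176 & 0.695 & -0.849
\end{array} \label{feed}\ee
In this model 97\% of the magnetic response of $\Sigma^+$ comes from its own, measured, moment. The branching ratios to protons are 0.515 for $\Sigma^+$ and 0.641 for $\Lambda$. With equal tracking efficiencies, $\rho=0.803\,w_{\Sigma^+}/w_\Lambda$.

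We consider three cases:\\
(I) All hyperons are polarized as primaries, as in the limits quoted in (a), and $\rho=0.2$.\\
(II) Feed-down is included, and the $\Lambda$ analysis rejects cascade decays. Their protons count in $\rho_0$.\\
(III) Feed-down is included, and the $\Lambda$ analysis accepts them.\\
Equation (\ref{d}) does not describe a two-step weak decay, and in these estimates we assign no analyzing power to unpaired cascade protons. In case III, $\eta_B$ and $\eta_\omega$ are then the prompt shares of $wg$ and $wa$, namely 0.42 and 0.67. With $\kappa=1/2$ and no other background we find
\be \begin{array}{l|ccc|ccc}
 & C & s & t & G_{\min} & G & D\\ \hline
{\rm I}   & 1.20 & 1.05 & 0.26 & 3.2 & 6.2  & 0.55\\
{\rm II}  & 1.60 & 2.92 & 0.29 & 7.5 & 16.5 & 2.5\\
{\rm III} & 1.14 & 1.22 & 0.19 & 3.7 & 5.2  & 0.61
\end{array} \label{table}\ee
where $G$ and $D$ are evaluated at $\epsilon=0.3$ as an example.

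The same events thus constrain $B$ as well as a sample at least three times larger would in the standard method. Raising $\rho_0$ by 0.2, a background as large as the whole $\Sigma^+$ sample, still leaves $G_{\min}=2.2$, 5.7 and 2.8. For $r=0.02$, which is of the order seen at $\sqrt{s_{NN}}=7.7$~GeV \cite{STARyields}, the baryon-only estimate has $G'\ge28$ in all three cases.

This last gain has a systematic price. In $X+\bar X$, an error in $\rho$ or $a_\Sigma/a_\Lambda$ common to baryons and antibaryons at most rescales $b$. In (\ref{solo}), an error $\Delta x_\omega$ shifts $b$ by about $P_\Lambda\Delta x_\omega/[g_\Lambda(x_B-x_\omega)]$ in magnitude. In case I with $P_\Lambda=2\%$, a 10\% error in $t$ imitates a field of $3\times10^{12}$~T. Any nonmagnetic mechanism that polarizes $\Sigma^+$ and $\Lambda$ differently enters in the same way.

The {\em resolution} required is modest, because $\ell$ is several millimeters. With a silicon tracker, primary protons are removed by a cut $|\bm d|>d_0$. At given $\theta$ the fraction of decays lost is at most $d_0/(\tau_0\beta\gamma\sin\chi)$. Using $p\le\gamma(\beta E+k)$ and $\overline{1/\sin\theta}=\pi/2$, the total loss is at most
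\be {\pi\over2}\,{E+k/\beta\over m}\,{d_0\over\ell}. \ee
For $\Sigma^+$ with $q\ge1$~GeV and $d_0=0.3$~mm this does not exceed about 13\%.

With a coarser tracker one can drop the cut and sum $\bm d\cdot\bm j$ over all $\nu N$ unpaired protons, primaries included. Unbiased smearing, by $\sigma$ per coordinate, leaves the mean unchanged and adds $\kappa\sigma^2$ per track to the variance. To leading order in $k/(\beta E)$, Eq.~(\ref{d}) becomes $\bm d=-(\tau k/m)\sin\theta\,\bm f$. With $\langle\tau^2\rangle=2\tau_0^2$ this gives $\langle\bm d\cdot\bm j\rangle=-\kappa\ell\alpha P/3$ and $\langle(\bm d\cdot\bm j)^2\rangle=2\kappa\ell^2/3$. Repeating the steps that led to (\ref{G}), for case I, we get
\be G=1+{\kappa\,(1-\epsilon+\lambda s)^2\over
2\epsilon\,[1-\epsilon+\lambda^2\rho+3\nu\sigma^2/(2\ell_\Lambda^2)]}, \ee
where $\lambda=\ell_\Sigma/\ell_\Lambda$. Even for $\sigma=2$~mm, $\nu=5$ and $\epsilon=0.3$ one has $G\approx2.2$.

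Equations (\ref{exact}) and (\ref{K}) are exact kinematics, and (\ref{Gmin}) follows from them under the stated assumptions. The numbers in (\ref{table}) are model estimates. They omit heavier resonances, whose moments are unknown, and rest on no detector simulation. We do not claim a new limit on $B$.

To obtain one, an experiment has to keep proton tracks with impact parameters up to a few centimeters, and correlate their direction $\hat{\bm d}$ with the first-order event plane. The response can be calibrated by evaluating $O$ for the protons of reconstructed $\Lambda$'s, and $\rho$ is constrained by the distribution of $|\bm d|$, since $\ell_\Sigma\ne\ell_\Lambda$. A fixed-target setup lacks inversion symmetry, so there the coupling of acceptance to directed flow must be subtracted, as is already done for $\Lambda$ \cite{STAR3}.

\end{document}
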